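\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Almost minimizers with free boundary:\\
Lipschitz regularity for all $p$ and the optimal gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study almost minimizers, with gauge $h$, of the two-phase functional
\[
J(u)=\int_\Omega \la A(x)\nabla u,\nabla u\ra^{p/2}
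+q_+^2(x)\chi_{\{u>0\}}+q_-^2(x)\chi_{\{u<0\}},
\]
where $1<p<\infty$, $A$ is Dini continuous, and $q_\pm$ are merely bounded and measurable. We prove that they are locally Lipschitz if $\int_0^1\sqrt{h(r)}\,dr/r<\infty$, and that this fails for every concave gauge for which the integral diverges. For $p=2$ this answers a question of David and Toro. For $p\ne2$ the Lipschitz bound appears to be new even for minimizers. The main tool is a substitute for the Alt--Caffarelli--Friedman monotonicity formula that holds for every $p$ near two-plane functions.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be open, with $n\ge2$, and let $1<p<\infty$. This paper is about the Lipschitz continuity of almost minimizers of
\begin{equation}\label{J}
J(u)=\int_\Omega \la A(x)\nabla u,\nabla u\ra^{p/2}
+q_+^2(x)\chi_{\{u>0\}}+q_-^2(x)\chi_{\{u<0\}}.
\end{equation}
Here $q_\pm\in L^\infty(\Omega)$, and the symmetric matrices $A(x)$ satisfy
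\begin{equation}\label{A}
\lambda^{-2}I\le A(x)\le\lambda^2I
\quad\text{and}\quad |A(x)-A(y)|\le\omega(|x-y|)
\end{equation}
for some $\lambda\ge1$ and some nondecreasing function $\omega$.

For $p=2$ and $A=I$, the Lipschitz continuity of minimizers is due to Alt and Caffarelli \cite{AC} in the one-phase case, and to Alt, Caffarelli and Friedman \cite{ACF} in the two-phase case, where it comes from their monotonicity formula. David and Toro \cite{DT} extended both results to almost minimizers with gauge $\kappa r^\alpha$. They asked whether larger gauges, subject to some Dini condition, could be allowed. De Silva and Savin \cite{DS2} gave another proof in the one-phase case, and David, Engelstein, Smit Vega Garcia and Toro \cite{DEST} treated H\"older continuous $A$, still with $p=2$ and power gauges. Dini gauges appear in Sobral's Weiss-type formula \cite{So}, where the optimal growth of $u$ is a hypothesis.

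For $p\ne2$, nonnegative almost minimizers with power gauges are Lipschitz by \cite{DFFV} and \cite{BFS}; see \cite{SSV} for Orlicz growth. Less is known when $u$ changes sign, because no analogue of the monotonicity formula is available. Minimizers with constant $q_\pm$ are studied by Dipierro and Karakhanyan \cite{DK}, and by Bayrami and Fotouhi \cite{BF}, who obtain the Lipschitz bound in that case. Ferrari and Lederman \cite{FL}, following De Silva and Savin \cite{DS1}, prove it for viscosity solutions whose free boundary condition is H\"older continuous in $x$. These proofs go through the regularity of flat free boundaries, which is not available when $q_\pm$ are only measurable.

\medskip
Let us fix the definitions. A gauge is a nondecreasing function $h:(0,\infty)\to[0,\infty)$. We write $J_{x,r}$ for the integral in \eqref{J} taken over $B(x,r)$. A function $u\in W^{1,p}_{\rm loc}(\Omega)$ is an almost minimizer for $J$ with gauge $h$ if
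\begin{equation}\label{am}
J_{x,r}(u)\le(1+h(r))\,J_{x,r}(v)
\end{equation}
whenever $\overline B(x,r)\subset\Omega$ and $v\in u+W^{1,p}_0(B(x,r))$. Almost minimizers for the one-phase functional $J^+$ are the special case $u\ge0$, $q_-=0$.

Our main result, Theorem \ref{lip}, says that almost minimizers for $J$ are locally Lipschitz, for all $1<p<\infty$ and all $q_\pm\in L^\infty(\Omega)$, provided that
\begin{equation}\label{dini}
\int_0^1\sigma(r)\,\frac{dr}r<\infty,
\qquad\text{where }\ \sigma(r)=\sqrt{h(r)}+\omega(r).
\end{equation}
Theorem \ref{sharp} is a converse. If $h(r)/r^2$ is nonincreasing, for instance if $h$ is concave, and $\int_0^1\sqrt{h(r)}\,dr/r=\infty$, then both $J$ and $J^+$ have almost minimizers that are not locally Lipschitz, even with $A=I$ and constant weights. Thus a gauge that behaves like $|\log r|^{-\gamma}$ near $0$ forces Lipschitz continuity exactly when $\gamma>2$. To our knowledge, the range of gauges is new when $p=2$ and $A=I$. When $p\ne2$, we know of no earlier Lipschitz bound for almost minimizers of the general two-phase functional, or for its minimizers when the weights are only measurable.

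Several ingredients come from earlier work. The Dini condition on $\sqrt h$ is familiar for almost minimizers of regular integrals \cite{DGG}. The idea that only large slopes matter, and that $u$ is then close to a linear function, is that of \cite{DS1}; see \cite{DHN} for another large-slope iteration, in vectorial and higher order problems. The sign-preserving competitors of Section \ref{s5} are those of Lemma 6.1 in \cite{DT}. For $p=2$, Allen, Kriventsov and Neumayer \cite{AKN} showed that the variation of the functional of \cite{ACF} controls the distance to two-plane functions. Our new ingredient is Theorem \ref{mono}, an almost monotonicity result of this kind for every $p$. It applies only near two-plane functions, but it uses no free boundary condition and no regularity of the free boundary.

In Section \ref{s2} we prove a BMO estimate for the gradient. In Section \ref{s3} we state the almost monotonicity result and study the linearized problem, and in Section \ref{s4} we finish its proof by compactness. In Section \ref{s5} we deduce the Lipschitz bound. Section \ref{s6} contains the counterexamples.

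\section{Almost minimizers satisfy a BMO estimate}\label{s2}

In this section constants depend only on $n$, $p$ and $\lambda$. We write $B_r=B(0,r)$, $u^\pm=\max(\pm u,0)$, and
\[
a(\xi)=|\xi|^{p-2}\xi,\qquad V(\xi)=|\xi|^{\frac{p-2}2}\xi,\qquad
f_x(\xi)=\la A(x)\xi,\xi\ra^{p/2}.
\]
We use the standard inequalities (see for instance \cite{DE})
\begin{align}
|V(\xi+z)-V(\xi)|^2&\simeq(|\xi|+|z|)^{p-2}|z|^2,\label{V1}\\
f_x(\xi+z)-f_x(\xi)-\la Df_x(\xi),z\ra&\simeq|V(\xi+z)-V(\xi)|^2,\label{V2}
\end{align}
and the following consequences of \eqref{A} and \eqref{V1}, in which $S=A(x)^{1/2}$:
\begin{align}
|Df_x(\xi)-Df_y(\xi)|&\le C\omega(|x-y|)\,|\xi|^{p-1},\label{V3}\\
|V(S\xi)-V(Sz)|&\simeq|V(\xi)-V(z)|.\label{V4}
\end{align}
Set $\osc(F,B)=\inf_c(\fint_B|F-c|^2)^{1/2}$. Theorem 6.4 of \cite{DSV} gives $\alpha_0>0$ such that if $v\in W^{1,p}(B(x,r))$ is $p$-harmonic, then
\begin{equation}\label{decay}
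\osc\big(V(\nabla v),B(x,tr)\big)\le Ct^{\alpha_0}\osc\big(V(\nabla v),B(x,r)\big)
\quad\text{for }0<t\le1.
\end{equation}
By \eqref{V4}, this remains true if $v$ minimizes the frozen energy $\int f_x(\nabla v(y))\,dy$, because $y\mapsto v(x+Sy)$ is then $p$-harmonic.

We work under the normalization
\begin{equation}\label{norm}
\overline B_2\subset\Omega,\qquad \fint_{B_2}|\nabla u|^p\le1,\qquad
|q_\pm|\le1,\qquad \int_0^4\sigma(r)\frac{dr}r\le1.
\end{equation}
Since $\sigma$ is nondecreasing, this implies
\begin{equation}\label{sum}
\sum_{k\ge0}\sigma(t^kr)\le2\quad\text{for }0<t\le\tfrac12\text{ and }0<r\le2.
\end{equation}
Finally set $U=V(\nabla u)$ and
\[
M(x,r)=\Big(\fint_{B(x,r)}|U|^2\Big)^{1/2}=\Big(\fint_{B(x,r)}|\nabla u|^p\Big)^{1/2}.
\]

\begin{theorem}\label{bmo}
Let $u$ be an almost minimizer for $J$, and assume \eqref{norm}. Then $u$ is continuous in $B_{3/2}$, and for $x\in B_{3/2}$ and $0<r\le1/4$,
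\begin{equation}\label{bmo1}
\osc(U,B(x,r))\le C.
\end{equation}
If in addition $u>0$ a.e.\ on $B(x,r)$, or $u<0$ a.e.\ on $B(x,r)$, then
\begin{equation}\label{bmo2}
M(x,s)\le C(1+M(x,r))\quad\text{for }0<s\le r.
\end{equation}
\end{theorem}

\begin{proof}
This is a comparison argument of the usual kind; compare with \cite{DKS}, \cite{DK} and Sections 2 and 3 of \cite{DT}. Set $B=B(x,r)$. Put $\iota=0$ if $u$ has a sign on $B$ as in the statement, and $\iota=1$ otherwise. Let $v$ minimize $\int_Bf_x(\nabla v)$ in $u+W^{1,p}_0(B)$. Then $\int_B|\nabla v|^p\le C\int_B|U|^2$. By \eqref{V2} and the Euler--Lagrange equation for $v$,
\[
X:=\fint_B|U-V(\nabla v)|^2\le C\fint_B\big[f_x(\nabla u(y))-f_x(\nabla v(y))\big]\,dy.
\]
By \eqref{V3} and \eqref{V1}, replacing $f_x$ with $f_y$ changes the last average by at most
\[
C\omega(r)\fint_B(|\nabla u|+|\nabla v|)^{p-1}|\nabla u-\nabla v|
\le C\omega(r)M(x,r)X^{1/2}.
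\]
The volume terms of $J_{x,r}(v)$ exceed those of $J_{x,r}(u)$ by at most $\iota|B|$; when $\iota=0$ this follows from the maximum principle. Also $J_{x,r}(v)\le C|B|(1+M(x,r)^2)$. So \eqref{am} and Young's inequality give
\[
X^{1/2}\le C\sigma(r)(1+M(x,r))+C\iota.
\]

Fix $\tau\in(0,1/2]$ such that $C\tau^{\alpha_0}\le1/2$ in \eqref{decay}. Set $r_k=\tau^kr$ and $O_k=\osc(U,B(x,r_k))$. We apply the last estimate on $B(x,r_k)$, and deduce from \eqref{decay} and the triangle inequality that
\begin{equation}\label{it}
O_{k+1}\le\tfrac12O_k+C\sigma(r_k)(1+M(x,r_k))+C\iota.
\end{equation}
The mean values $U_k$ of $U$ on $B(x,r_k)$ satisfy $|U_{k+1}-U_k|\le\tau^{-n/2}O_k$. Hence the numbers $y_k=1+|U_k|+2\tau^{-n/2}O_k$, which are comparable to $1+M(x,r_k)$, satisfy
\[
y_{k+1}\le(1+C\sigma(r_k))y_k+C\iota.
\]
By \eqref{sum}, $y_k\le C(y_0+\iota k)$. When $\iota=0$ this is \eqref{bmo2}.

In general, start from $r=1/4$, so that $y_k\le C(1+k)$. Morrey's Dirichlet growth theorem then gives the continuity of $u$. Since $\sigma$ is nondecreasing, \eqref{sum} implies $(1+k)\sigma(r_k)\le2$. Thus \eqref{it} becomes $O_{k+1}\le\frac12O_k+C$, and \eqref{bmo1} follows.
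\end{proof}

\section{Almost monotonicity near a plane: the statement and the linearized problem}\label{s3}

This section and the next do not involve $J$, and constants depend only on $n$ and $p$. We write $x=(x',x_n)$ and $H=\{x_n=0\}$, and fix an integer $m>\max(n,3,p,\frac p{p-1})$.

For a unit vector $e$, set
\[
\phi_e(x)=\varphi\Big(|x|^2-\frac{p-2}{p-1}\la e,x\ra^2\Big),
\]
where $\varphi\ge0$ is a fixed smooth function such that $\varphi(0)>0$, $\phi_e\in C_c^\infty(B_{1/2})$ and $\int\phi_e=1$. Fix $\theta\in(0,1/4)$ such that $\phi_e>0$ on $\overline B_\theta$, and write
\[
v_\theta(x)=\theta^{-1}v(\theta x).
\]
Also fix a radial function $\zeta\in C^\infty_c(B_\theta)$ with $\int\zeta=1$ and $\int|x|\zeta=0$. Then $\int\zeta\ell=0$ whenever $\ell$ is continuous and positively homogeneous of degree $1$.

A \emph{frame} is a triple $\ff=(e,\gamma_+,\gamma_-)$ with $|e|=1$ and $\gamma_\pm>0$. We set $\ff_0=(e_n,1,1)$. To a frame $\ff$ and a function $v\in W^{1,2}(B_1)$ we associate
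\begin{equation}\label{W}
v^\ff=\gamma_+v^+-\gamma_-v^-,\qquad W=v^\ff-\la e,x\ra,\qquad
E(v,\ff)=\|W\|_{W^{1,2}(B_1)}.
\end{equation}
The frame is \emph{optimal} for $v$ if it minimizes $E(v,\cdot)$. With two constants $\nu,c_0>0$ to be chosen, define
\begin{align}
\cR_e(W)&=\frac12\int\Big[W^2\,\p_e^2\phi_e+|\nabla W|^2\la e,x\ra\,\p_e\phi_e\Big]
+\nu\Big(\int\zeta W\Big)^2,\label{R}\\
\Phi(v,\ff)&=-\frac12\log(\gamma_+\gamma_-)+\int\phi_e\,\p_eW-\cR_e(W),\label{Phi}\\
\Psi(v,\ff)&=\Phi(v,\ff)+c_0E(v,\ff)^2.\label{Psi}
\end{align}
When $e=e_n$ we just write $\phi$ and $\cR$. For the two-plane function $v=\alpha_+x_n^+-\alpha_-x_n^-$ and its optimal frame, $\Psi=\frac12\log(\alpha_+\alpha_-)$. So $\Psi$ measures the product of the two slopes, as does the functional of \cite{ACF}.

\begin{theorem}\label{mono}
There are constants $\nu,c_0,C>0$ and $\eps\in(0,1/4]$, depending only on $n$ and $p$, with the following property. Let $v\in W^{1,m}(B_1)$, let $\ff$ be a frame, let $W$ and $E=E(v,\ff)$ be as in \eqref{W}, and let $\delta\ge0$. Assume that
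\begin{gather}
\|W\|_{W^{1,m}(B_1)}\le\eps,\label{H1}\\
\int_{B_{1/2}\cap\{|\nabla W|>\eps\}}(1+|\nabla W|)^m\le\eps E^2,\label{H2}
\end{gather}
and that for all $\eta\in W^{1,m}_0(B_{1/2})$,
\begin{equation}\label{H3}
\Big|\int\la a(\nabla v^\ff),\nabla(\eta v^\ff)\ra\Big|\le(\delta+\eps E^2)\,\|\nabla\eta\|_{L^m}.
\end{equation}
Then every optimal frame $\fg$ for $v_\theta$ satisfies
\begin{equation}\label{concl}
\Psi(v_\theta,\fg)\le\Psi(v,\ff)+C\delta.
\end{equation}
\end{theorem}

Condition \eqref{H3} says that $v$ is almost $p$-harmonic in each phase. It matters that \eqref{concl} has no error term in $\eps$ or $E$, since we shall add it over arbitrarily many scales. We prepare for the proof with three lemmas. The first one locates the optimal frames.

\begin{lemma}\label{stab}
If $E_0=\|v-x_n\|_{W^{1,2}(B_1)}$ is small enough, then $v$ has an optimal frame, and every optimal frame $\ff$ satisfies $|\ff-\ff_0|\le CE_0$.
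\end{lemma}

\begin{proof}
Let $\ff$ be any frame with $E(v,\ff)\le E_0=E(v,\ff_0)$, and write $e=(e',t)$. Since $|v^\pm-x_n^\pm|\le|v-x_n|$,
\[
\|\gamma_+x_n^+-\gamma_-x_n^--\la e,x\ra\|_{L^2(B_1)}\le(1+\gamma_++\gamma_-)E_0.
\]
The functions $x_1,\dots,x_{n-1},x_n^+,x_n^-$ are linearly independent, so
\[
|e'|+|\gamma_+-t|+|\gamma_--t|\le C(1+\gamma_++\gamma_-)E_0.
\]
For small $E_0$ this gives $\gamma_\pm\le C$, and so the left-hand side is at most $CE_0$. Since $\gamma_\pm>0$ and $t^2=1-|e'|^2$, we get $|t-1|\le CE_0$. Thus $|\ff-\ff_0|\le CE_0$, and the minimum is attained by compactness.
\end{proof}

Next we show that, up to second order, $\Phi$ does not depend on the frame.

\begin{lemma}\label{frame}
Let $v_j=x_n+t_jw_j$, where $t_j>0$ tends to $0$ and $\{w_j\}$ is bounded in $W^{1,2}(B_1)$. Let $\ff_j$ be frames with $|\ff_j-\ff_0|=O(t_j)$. Then, for any fixed $\nu$,
\[
\Phi(v_j,\ff_j)-\Phi(v_j,\ff_0)=o(t_j^2).
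\]
\end{lemma}

\begin{proof}
We drop the index $j$ except in $w_j$. Passing to subsequences, we may assume that $w_j\to w$ weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere, and that
\[
t^{-1}(\gamma_\pm-1)\to\beta_\pm,\qquad t^{-1}(e-e_n)\to b\in H.
\]
Let $\beta$ be the function equal to $\beta_\pm$ on $\{\pm x_n>0\}$, and set
\begin{equation}\label{ell}
\ell(x)=\beta x_n-\la b,x\ra.
\end{equation}
Since $v^\pm\to x_n^\pm$ in $W^{1,2}(B_1)$,
\begin{equation}\label{shift}
t^{-1}\big(v^\ff-\la e,x\ra\big)-w_j\to\ell\quad\text{strongly in }W^{1,2}(B_1).
\end{equation}
Also $\cR_e\to\cR$ in the norm of quadratic forms on $W^{1,2}(B_1)$. So when $\ff_0$ is replaced with $\ff$, the term $\cR_e(W)$ in \eqref{Phi} increases by $t^2[\cR(w+\ell)-\cR(w)]+o(t^2)$. The $\nu$-term does not contribute to this, because $\int\zeta\ell=0$.

We can change $\gamma_\pm$ first and $e$ afterwards, since $v^\ff$ satisfies the same hypothesis as $v$. So there are two cases to consider.

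Suppose first that $e=e_n$, so that $\ell=\beta x_n$. As $\phi$ has integral $1/2$ on each side of $H$,
\[
\cR(w+\ell)-\cR(w)=\int\beta x_n\big(w\,\p_n^2\phi+\p_nw\,\p_n\phi\big)+\tfrac14(\beta_+^2+\beta_-^2).
\]
The functions $\pm t^{-1}(v^\pm-x_n^\pm)$ are dominated by $|w_j|$, and converge to $w\chi_{\{\pm x_n>0\}}$ almost everywhere, hence in $L^2$. So the linear term $\int\phi\,\p_nW=-\int W\p_n\phi$ increases by
\[
\tfrac12(\gamma_++\gamma_--2)-t^2\int\beta w\,\p_n\phi+o(t^2).
\]
Finally,
\[
-\tfrac12\log(\gamma_+\gamma_-)=-\tfrac12(\gamma_++\gamma_--2)+\tfrac14t^2(\beta_+^2+\beta_-^2)+o(t^2).
\]
Altogether $\Phi$ increases by $-t^2\int\beta\,\p_n(x_nw\,\p_n\phi)+o(t^2)$, and this integral vanishes on each side of $H$.

Now suppose that $\gamma_\pm=1$, so that $\ell=-\la b,x\ra$. Then
\[
\cR(w+\ell)-\cR(w)=-\int\big(\la b,x\ra w\,\p_n^2\phi+x_n\,\p_bw\,\p_n\phi\big)-\tfrac12|b|^2.
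\]
The function $\p_e\phi_e$ is obtained from $\p_n\phi$ by a rotation that takes $e_n$ to $e$. Therefore $t^{-1}(\p_e\phi_e-\p_n\phi)$ converges uniformly to $(\la b,x\ra\p_n-x_n\p_b)\p_n\phi$. The linear term increases by
\[
\la e,e_n\ra-1-t\int w_j(\p_e\phi_e-\p_n\phi),
\]
which equals
\[
-\tfrac12t^2|b|^2-t^2\int w\big(\la b,x\ra\p_n^2\phi-x_n\p_b\p_n\phi\big)+o(t^2).
\]
Altogether $\Phi$ increases by $t^2\int\p_b(x_nw\,\p_n\phi)+o(t^2)=o(t^2)$.
\end{proof}

We turn to the linearized problem. For $|\xi|\le1/2$, Taylor's formula gives
\begin{equation}\label{taylor}
a(e_n+\xi)=e_n+L\xi+P(\xi)+O(|\xi|^3),
\end{equation}
where
\begin{equation}\label{LP}
L\xi=\big(\xi',(p-1)\xi_n\big),\qquad
P(\xi)=(p-2)\big(\xi_n\xi',\tfrac12\la L\xi,\xi\ra\big).
\end{equation}
Set $\cL=\dv(L\nabla\,\cdot\,)$ and
\begin{equation}\label{psi}
\psi(x)=\int_\theta^1t^{-n}\phi(x/t)\,\frac{dt}t,\qquad
\rho=\dv(x\psi)=\theta^{-n}\phi(\cdot/\theta)-\phi.
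\end{equation}
Then $\psi\in C_c^\infty(B_{1/2})$, $\psi\ge0$, and $\psi>0$ on $\overline B_\theta$. Like $\phi$, the function $\psi$ depends only on $\la L^{-1}x,x\ra$. Thus $L\nabla\psi$ is parallel to $x$, and $L\nabla(x_n\psi)=(p-1)\p_n(x\psi)$. Taking the divergence, we get
\begin{equation}\label{key}
\cL(x_n\psi)=(p-1)\,\p_n\rho.
\end{equation}
The variation of $\Phi$ between two scales will be governed by the following bounded quadratic form on $W^{1,2}(B_1)$:
\begin{equation}\label{Q}
\begin{split}
\cQ(w)={}&\frac1{p-1}\int\Big[\la L\nabla w,\nabla(\psi w)\ra+\la P(\nabla w),\nabla(x_n\psi)\ra\Big]\\
&+\cR(w_\theta)-\cR(w).
\end{split}
\end{equation}
With $\mathcal N(w)=(\int\zeta w_\theta)^2-(\int\zeta w)^2$, a change of variables gives
\begin{equation}\label{RR}
\cR(w_\theta)-\cR(w)=\frac12\int\Big[w^2\p_n^2\rho+|\nabla w|^2x_n\p_n\rho\Big]+\nu\mathcal N(w).
\end{equation}
The next lemma is the main point of the argument. It assumes nothing about the jump of $\p_nw$ across $H$.

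\begin{lemma}\label{lin}
There are $\nu>0$ and $c_1>0$ such that the following holds. If $w\in W^{1,2}(B_1)$ satisfies $\cL w=0$ in $B_{1/2}\setminus H$, then
\[
\cQ(w)\ge c_1\|w+\ell\|^2_{W^{1,2}(B_\theta)}
\]
for some $\ell$ of the form \eqref{ell}, with $\beta_\pm\in\R$ and $b\in H$.
\end{lemma}

\begin{proof}
We first prove the identity
\begin{equation}\label{id}
\cQ(w)=D+\nu\mathcal N(w),\qquad
D=\frac1{p-1}\int_{B_{1/2}\setminus H}x_n^2\,\psi\sum_{i=1}^n\la L\nabla\p_iw,\nabla\p_iw\ra.
\end{equation}
Set $k=\p_n(x_n\psi)$. Since $k-\psi=x_n\p_n\psi$ vanishes on $H$, we can test the equation with $(k-\psi)w$. Also $\cL k=(p-1)\p_n^2\rho$ by \eqref{key}. Hence
\begin{equation}\label{i1}
\begin{split}
\int\la L\nabla w,\nabla(\psi w)\ra&=\int\la L\nabla w,\nabla(kw)\ra\\
&=\int k\la L\nabla w,\nabla w\ra-\frac{p-1}2\int w^2\p_n^2\rho.
\end{split}
\end{equation}

Let $\eta_s(x)=\eta(|x_n|/s)$, where $\eta$ is smooth and nondecreasing, $\eta=0$ on $[0,1]$, and $\eta=1$ on $[2,\infty)$. The integrable vector field
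\[
T=\p_nw\,L\nabla w-\tfrac12\la L\nabla w,\nabla w\ra e_n
\]
is divergence free in $B_{1/2}\setminus H$. We test it with $x_n\psi\eta_s$, whose gradient is bounded uniformly in $s$, and let $s\to0$. This gives $\int\la T,\nabla(x_n\psi)\ra=0$. By \eqref{LP}, $P(\nabla w)=(p-2)(T+|\nabla'w|^2e_n)$, where $\nabla'$ is the gradient in $x'$. Thus
\begin{equation}\label{i2}
\int\la P(\nabla w),\nabla(x_n\psi)\ra=(p-2)\int k|\nabla'w|^2.
\end{equation}
Now $\la L\xi,\xi\ra+(p-2)|\xi'|^2=(p-1)|\xi|^2$. So \eqref{Q}, \eqref{RR}, \eqref{i1} and \eqref{i2} yield
\begin{equation}\label{i3}
\cQ(w)-\nu\mathcal N(w)=\int\big(k+\tfrac12x_n\p_n\rho\big)|\nabla w|^2
=\frac1{2(p-1)}\int\cL(x_n^2\psi)\,|\nabla w|^2.
\end{equation}
The last step uses $\cL(x_n^2\psi)=x_n\cL(x_n\psi)+2(p-1)k$ and \eqref{key}. Since each $\p_iw$ is a smooth solution away from $H$,
\[
\int\cL(x_n^2\psi\eta_s)\,|\nabla w|^2=2\int x_n^2\psi\eta_s\sum_i\la L\nabla\p_iw,\nabla\p_iw\ra.
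\]
The functions $\cL(x_n^2\psi\eta_s)$ are bounded uniformly in $s$. We let $s\to0$, using dominated convergence on the left and monotone convergence on the right, and \eqref{id} follows from \eqref{i3}.

We now use the weighted Poincar\'e inequality of Boas and Straube \cite{BS}: if $G$ is a bounded Lipschitz domain and $g\in L^2(G)\cap W^{1,2}_{\rm loc}(G)$, then
\[
\inf_{c\in\R}\int_G|g-c|^2\le C(G)\int_G\dist(x,\p G)^2|\nabla g|^2.
\]
We apply it to each $\p_iw$ on the half balls $G_\pm=B_\theta\cap\{\pm x_n>0\}$, where $\dist(x,\p G_\pm)\le|x_n|$ and $\psi\ge c$. Together with the usual Poincar\'e inequality, it gives affine functions $\ell_\pm$ such that $\|w-\ell_\pm\|^2_{W^{1,2}(G_\pm)}\le CD$. The two traces of $w$ on $H$ coincide, so $\|\ell_+-\ell_-\|^2_{L^2(B_\theta\cap H)}\le CD$. After modifying $\ell_-$, we may therefore assume that $\ell_+=\ell_-$ on $H$. That is, on $B_\theta$,
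\[
w+\ell=d+z,\qquad \|z\|^2_{W^{1,2}(B_\theta)}\le CD,
\]
where $d$ is a constant and $\ell$ is as in \eqref{ell}.

Then $\int\zeta w=d+O(D^{1/2})$ and $\int\zeta w_\theta=\theta^{-1}d+O(D^{1/2})$. So $\mathcal N(w)\ge d^2-C_1D$, with $C_1$ independent of $\nu$. We choose $\nu=1/(2C_1)$ and get $\cQ(w)\ge\frac12D+\nu d^2$, which proves the lemma.
\end{proof}

\section{Almost monotonicity near a plane 2: the compactness argument}\label{s4}

We now prove Theorem \ref{mono}. Take $\nu$ and $c_1$ from Lemma \ref{lin}, and set
\begin{equation}\label{c0}
c_2=\frac{p\min(1,p-1)}{2(p-1)}\,\min_{\overline B_\theta}\psi,\qquad
c_0=\theta^{n+2}\min(c_1,c_2).
\end{equation}
Replacing $v$ with $v^\ff$ multiplies the two phases by constants. Once the frames are relabelled accordingly, this preserves optimality and adds the same number to both sides of \eqref{concl}. After a rotation, we may thus assume that $\ff=\ff_0$ and $v=x_n+W$.

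Suppose that for each $j\ge4$ there is a counterexample $(v,\delta,\fg)$ with $\eps=1/j$ and $C=j$, so that
\begin{equation}\label{contra}
\Psi(v,\ff_0)-\Psi(v_\theta,\fg)<-j\delta.
\end{equation}
Again we usually omit the index $j$. By \eqref{H1}, $E\to0$ and $\|W\|_{L^\infty}\le C\eps$. Also $E>0$, since otherwise $v=v_\theta=x_n$ and $\fg=\ff_0$, which contradicts \eqref{contra}. Set $w_j=W/E$. Along a subsequence, $w_j$ converges to some $w$, weakly in $W^{1,2}(B_1)$ and strongly in $L^2(B_1)$.

\medskip
We start by expanding the equation. For fixed $\eta_1,\eta_2\in C_c^\infty(B_{1/2})$,
\begin{equation}\label{exp}
\begin{split}
\int\la a(\nabla v),\nabla(\eta_1+\eta_2W)\ra={}&\int\la L\nabla W,\nabla\eta_1\ra
+\int\la L\nabla W,\nabla(\eta_2W)\ra\\
&+\int\la P(\nabla W),\nabla\eta_1\ra+O(\eps E^2).
\end{split}
\end{equation}
Indeed, the constant vector $e_n$ in \eqref{taylor} contributes nothing. Where $|\nabla W|\le\eps$, the neglected terms are at most $C\eps|\nabla W|^2$. Elsewhere they are at most $C(1+|\nabla W|)^m$, and we use \eqref{H2}.

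Take $\eta_1=x_n\psi$ and $\eta_2=\psi$, so that $\eta_1+\eta_2W=\psi v$. By \eqref{H3}, the left-hand side of \eqref{exp} is $O(\delta+\eps E^2)$. By \eqref{key}, the first integral on the right equals $(p-1)\int\rho\,\p_nW$. So, by \eqref{psi} and \eqref{Q},
\[
\Phi(v,\ff_0)-\Phi(v_\theta,\ff_0)=-\int\rho\,\p_nW+\cR(W_\theta)-\cR(W)
=\cQ(W)+O(\delta+\eps E^2).
\]
Since $v_\theta=x_n+E\,(w_j)_\theta$, Lemma \ref{stab} gives $|\fg-\ff_0|\le CE$. Then Lemma \ref{frame} gives $\Phi(v_\theta,\fg)=\Phi(v_\theta,\ff_0)+o(E^2)$. Therefore
\begin{equation}\label{diff}
\begin{split}
\Psi(v,\ff_0)-\Psi(v_\theta,\fg)={}&E^2\cQ(w_j)+c_0E^2-c_0E(v_\theta,\fg)^2\\
&+O(\delta)+o(E^2).
\end{split}
\end{equation}
The first three terms on the right are $O(E^2)$. Comparing with \eqref{contra}, we get $(j-C)\delta\le CE^2$, that is,
\begin{equation}\label{small}
\delta=o(E^2).
\end{equation}

\medskip
Next we study the convergence away from $H$. Let $\eta\in C_c^\infty(B_{1/2}\setminus H)$. For large $j$, $|v|$ is bounded below on the support of $\eta$. So $\eta/v$ and $\eta W/v$ are bounded in $W_0^{1,m}(B_{1/2})$, and we can use them in \eqref{H3}. With \eqref{exp} and \eqref{small}, this gives
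\[
\int\la L\nabla w_j,\nabla\eta\ra=O(E)\qquad\text{and}\qquad
\int\la L\nabla w_j,\nabla(\eta w_j)\ra=o(1).
\]
The first relation shows that $\cL w=0$ in $B_{1/2}\setminus H$. The second one then shows that
\[
\lim_{j\to\infty}\int\eta\la L\nabla w_j,\nabla w_j\ra=-\int w\la L\nabla w,\nabla\eta\ra
=\int\eta\la L\nabla w,\nabla w\ra.
\]
Hence $z_j=w_j-w$ tends to $0$ strongly in $W^{1,2}_{\rm loc}(B_{1/2}\setminus H)$.

Some energy may concentrate on $H$, but it contributes to $\cQ$ with the right sign. Since $z_j\to0$ in $L^2$, \eqref{Q} and \eqref{RR} give $\cQ(z_j)=\int\mathcal B(x,\nabla z_j)\,dx+o(1)$, where
\[
\mathcal B(x,\xi)=\frac{\psi\la L\xi,\xi\ra+\la P(\xi),\nabla(x_n\psi)\ra}{p-1}+\frac12x_n\p_n\rho\,|\xi|^2.
\]
The coefficients of this quadratic form are continuous and compactly supported in $B_{1/2}$. On $H$ we have $\nabla(x_n\psi)=\psi e_n$, so by \eqref{LP}
\[
\mathcal B(x,\xi)=\frac p{2(p-1)}\,\psi(x)\la L\xi,\xi\ra\quad\text{for }x\in H.
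\]
Since $\nabla z_j$ is bounded in $L^2$ and tends to $0$ in $L^2$ on compact subsets of $B_{1/2}\setminus H$, it follows that
\[
\cQ(z_j)=\frac p{2(p-1)}\int\psi\la L\nabla z_j,\nabla z_j\ra+o(1)
\ge c_2\|z_j\|^2_{W^{1,2}(B_\theta)}+o(1).
\]
Let $\ell$ be the function that Lemma \ref{lin} associates to $w$. Cross terms with $z_j$ tend to $0$ by weak convergence, so
\begin{equation}\label{coer}
\cQ(w_j)=\cQ(w)+\cQ(z_j)+o(1)\ge\min(c_1,c_2)\,\|w_j+\ell\|^2_{W^{1,2}(B_\theta)}+o(1).
\end{equation}

\medskip
Finally, let $\beta_\pm$ and $b$ be the parameters of $\ell$. We compare $\fg$ with the frame given by $e=(e_n+Eb)/|e_n+Eb|$ and $\gamma_\pm=1+E\beta_\pm$. By \eqref{shift}, applied to $v_\theta$, and because $\ell_\theta=\ell$,
\[
E^{-2}E(v_\theta,\fg)^2\le\|(w_j+\ell)_\theta\|^2_{W^{1,2}(B_1)}+o(1)
\le\theta^{-n-2}\|w_j+\ell\|^2_{W^{1,2}(B_\theta)}+o(1).
\]
By \eqref{c0} and \eqref{coer}, $c_0E(v_\theta,\fg)^2\le E^2\cQ(w_j)+o(E^2)$. Now \eqref{diff} and \eqref{small} give
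\[
\Psi(v,\ff_0)-\Psi(v_\theta,\fg)\ge c_0E^2+o(E^2)>0
\]
for large $j$. This contradicts \eqref{contra}, and Theorem \ref{mono} is proved. \qed

\section{The Dini condition makes almost minimizers Lipschitz}\label{s5}

Here is the main result. Constants again depend only on $n$, $p$ and $\lambda$.

\begin{theorem}\label{lip}
Let $1<p<\infty$ and $q_\pm\in L^\infty(\Omega)$, and assume \eqref{A} and \eqref{dini}. Then every almost minimizer $u$ for $J$ with gauge $h$ is locally Lipschitz in $\Omega$. More precisely, if $\overline B(x,2R)\subset\Omega$ and $\int_0^{4R}\sigma(r)\,dr/r\le1$, then
\begin{equation}\label{est}
\|\nabla u\|^p_{L^\infty(B(x,R))}\le
C\Big(\fint_{B(x,2R)}|\nabla u|^p+\|q_+\|_\infty^2+\|q_-\|_\infty^2\Big),
\end{equation}
where $C$ depends only on $n$, $p$ and $\lambda$.
\end{theorem}

To verify \eqref{H2} we use a standard consequence of the John--Nirenberg inequality. Cubes have sides parallel to the axes.

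\begin{lemma}\label{jn}
Let $g\ge0$ be defined on a cube $Q_0$. Assume that $\fint_{Q_0}g\le\mu$, and that $\fint_Q|g-\fint_Qg|\le\mu$ for all cubes $Q\subset Q_0$. Then
\[
\int_{Q_0}g^{2m}\le C\mu^{2m}\,|Q_0\cap\{g>0\}|.
\]
\end{lemma}

\begin{proof}
Consider the maximal dyadic subcubes $Q$ of $Q_0$ such that $\fint_Qg>\mu$. Each of them has $\fint_Qg\le2^n\mu$, so the John--Nirenberg inequality gives $\int_Qg^{2m}\le C\mu^{2m}|Q|\le C\mu^{2m-1}\int_Qg$. Outside these cubes $g\le\mu$ almost everywhere. Hence $\int_{Q_0}g^{2m}\le C\mu^{2m-1}\int_{Q_0}g$. We conclude by applying H\"older's inequality to the last integral.
\end{proof}

\begin{lemma}\label{zero}
Let $u$ be an almost minimizer for $J$, and assume \eqref{norm}. If $x_0\in B_{5/4}$ and $u(x_0)=0$, then $M(x_0,r)\le C$ for $0<r\le1/4$.
\end{lemma}

\begin{proof}
Set $S=A(x_0)^{1/2}$ and, for $k\ge0$,
\[
r_k=\frac{\theta^k}{4n\lambda},\qquad u_k(y)=\frac{u(x_0+r_kSy)}{r_k},\qquad
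N_k=\Big|\fint_{B_1}V(\nabla u_k)\Big|,\qquad \sigma_k=\sigma(\lambda r_k).
\]
Thus $u_{k+1}=(u_k)_\theta$. By \eqref{bmo1} and \eqref{V4},
\begin{equation}\label{bk}
\osc(V(\nabla u_k),B)\le C\quad\text{for every ball }B\subset B(0,n).
\end{equation}
The ellipsoid $x_0+r_kSB_1$ fills a fixed proportion of $B(x_0,\lambda r_k)$. So \eqref{norm}, \eqref{bmo1} and \eqref{bk} imply
\begin{equation}\label{Nk}
N_0\le C,\qquad |N_{k+1}-N_k|\le C,\qquad M(x_0,\lambda r_k)\le C(1+N_k).
\end{equation}
It is therefore enough to bound $N_k$. Let $K$ be a large constant, with $K>N_0$. We fix $k$ such that $N_k\ge K$, and check the hypotheses of Theorem \ref{mono}. Until $K$ is fixed, the constants $c$ and $C$ do not depend on it.

\medskip
We start with \eqref{H1}. Set $v=N_k^{-2/p}u_k$. Then $V(\nabla v)=\hat e+Z$, where $\hat e$ is a unit vector and $Z$ has mean zero on $B_1$. By \eqref{bk}, the mean oscillation of $Z$ on each subcube of $[-1,1]^n$ is at most $C/K$. So $\|Z\|_{L^{2m}(B_1)}\le C/K$ by the John--Nirenberg inequality. Since $V^{-1}(z)=|z|^{2/p-1}z$ and $2/p<2$,
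\begin{equation}\label{Z}
c\min(1,|Z|)\le|\nabla v-\hat e|\le C(|Z|+|Z|^2).
\end{equation}
As $v(0)=0$ and $m>n$, Morrey's inequality gives $\|v-\la\hat e,\cdot\ra\|_{W^{1,m}(B_1)}\le C/K$. By Lemma \ref{stab} and a rotation, $v$ has an optimal frame $\ff=(e,\gamma_+,\gamma_-)$, and $|e-\hat e|+|\gamma_+-1|+|\gamma_--1|\le C/K$. Let $W$ and $E$ be as in \eqref{W}. Then
\begin{equation}\label{WZ}
|\nabla W-(\nabla v-\hat e)|\le\frac CK\big(1+|\nabla v-\hat e|\big)
\quad\text{and}\quad\|W\|_{W^{1,m}(B_1)}\le\frac CK.
\end{equation}
So \eqref{H1} holds for large $K$. The frame $\ff_k=(e,N_k^{-2/p}\gamma_+,N_k^{-2/p}\gamma_-)$ is optimal for $u_k$, and $u_k^{\ff_k}=v^\ff$. Set $\Psi_k=\Psi(u_k,\ff_k)$. For large $K$,
\begin{equation}\label{PsiN}
\Big|\Psi_k-\frac2p\log N_k\Big|=|\Psi(v,\ff)|\le1.
\end{equation}

\medskip
Next we check \eqref{H2}. Set
\[
g=(|Z|-K^{-1/2})^+\qquad\text{and}\qquad\Sigma=B_{1/2}\cap\{|\nabla W|>\eps\}.
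\]
For large $K$, \eqref{Z} and \eqref{WZ} show that $|\nabla W|\ge cK^{-1/2}$ wherever $g>0$. Hence $|B_1\cap\{g>0\}|\le CKE^2$. Since $\eps$ depends only on $n$ and $p$, they also show that $|Z|\ge c$ on $\Sigma$, and thus $1+|\nabla W|\le Cg^2$ on $\Sigma$. Cover $B_{1/2}$ with a fixed finite family of cubes contained in $B_1$. On each of them Lemma \ref{jn} applies with $\mu=C/K$, because $g\le|Z|$ and $g$ is a $1$-Lipschitz function of $Z$. We get
\begin{equation}\label{tail}
|\Sigma|\le\int_\Sigma(1+|\nabla W|)^m\le C\int_{B_{1/2}}g^{2m}\le CK^{1-2m}E^2.
\end{equation}
So \eqref{H2} holds for large $K$.

\medskip
For \eqref{H3} we use almost minimality. Let $\eta\in W_0^{1,m}(B_{1/2})$ satisfy $\|\nabla\eta\|_{L^m}=1$, and set $Y=\eta\,(\gamma_+^pv^+-\gamma_-^pv^-)$. Then $|Y|\le C|v|$, $\|\nabla Y\|_{L^m}\le C$, and
\begin{equation}\label{Y}
\la a(\nabla v),\nabla Y\ra=\la a(\nabla v^\ff),\nabla(\eta v^\ff)\ra\quad\text{almost everywhere.}
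\end{equation}
For $|t|\le c$, the function $v+tY$ has the same sign as $v$ at every point. In the original variables it gives a competitor $\widetilde u$ for $u$ in $B(x_0,\lambda r_k)$, with the same volume terms as $u$. By \eqref{am} and \eqref{Nk},
\[
J_{x_0,\lambda r_k}(u)-J_{x_0,\lambda r_k}(\widetilde u)\le h(\lambda r_k)\,J_{x_0,\lambda r_k}(u)
\le C\sigma_k^2\,r_k^nN_k^2.
\]
Set $F_y(\xi)=f_{x_0+r_kSy}(S^{-1}\xi)$. After a change of variables, the last estimate reads
\[
\int_{B_{1/2}}\big[F_y(\nabla v)-F_y(\nabla v+t\nabla Y)\big]\,dy\le C\sigma_k^2.
\]
By \eqref{V1} and \eqref{V2},
\begin{equation}\label{EL}
-t\int\la DF_y(\nabla v),\nabla Y\ra\le C\sigma_k^2
+C\int_{B_{1/2}}(|\nabla v|+|t\nabla Y|)^{p-2}|t\nabla Y|^2.
\end{equation}
If $p\ge2$, the last integral is at most $Ct^2$. If $p<2$, the same is true for the integral over $B_{1/2}\setminus\Sigma$, because $|\nabla v|\ge1/2$ there. In that case the integral over $\Sigma$ is at most
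\[
|t|^p\int_\Sigma|\nabla Y|^p\le C|t|^p|\Sigma|^{1-p/m}\le C|t|^p|\Sigma|^{2-p}\le C|t|\,(|t|+|\Sigma|),
\]
where we used $m>p/(p-1)$ and Young's inequality. We now take $t=\pm c\sigma_k/2$ in \eqref{EL}, which is allowed since $\sigma_k\le2$. If $\sigma_k=0$ we let $t\to0^\pm$ instead. We obtain
\[
\Big|\int\la DF_y(\nabla v),\nabla Y\ra\Big|\le C(\sigma_k+|\Sigma|).
\]
Since $F_0(\xi)=|\xi|^p$, \eqref{V3} gives $|DF_y(\xi)-p\,a(\xi)|\le C\sigma_k|\xi|^{p-1}$ for $y\in B_1$. With \eqref{Y} and \eqref{tail}, this proves \eqref{H3} with $\delta=C\sigma_k$, if $K$ is large enough.

\medskip
We now fix $K$. By Theorem \ref{mono},
\begin{equation}\label{step}
\Psi_{k+1}\le\Psi_k+C\sigma_k\quad\text{whenever }N_k\ge K\text{ and }N_{k+1}\ge K.
\end{equation}
Let $k$ be any index with $N_k\ge K$. Let $l$ be the smallest index such that $N_i\ge K$ for $l\le i\le k$. Then $l\ge1$ and $N_{l-1}<K$, so $N_l\le K+C$ by \eqref{Nk}. By \eqref{PsiN}, \eqref{step} and \eqref{sum},
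\[
\frac2p\log N_k\le\Psi_k+1\le\Psi_l+1+C\sum_{i\ge0}\sigma_i\le\frac2p\log(K+C)+C.
\]
Thus $N_k\le C$ for all $k$, and the lemma follows from \eqref{Nk} and \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Let $\Lambda$ be the quantity in parentheses in \eqref{est}; we may assume that $\Lambda>0$. The function $y\mapsto\Lambda^{-1/p}R^{-1}u(x+Ry)$ is an almost minimizer with matrix $A(x+Ry)$, weights $\Lambda^{-1/2}q_\pm(x+Ry)$ and gauge $h(R\,\cdot)$. So we may assume \eqref{norm}, and it is enough to show that $\limsup_{s\to0}M(z,s)\le C$ for every $z\in B_1$.

If $u(z)=0$, this follows from Lemma \ref{zero}. Otherwise, let $d$ be the largest radius in $(0,1/8]$ such that $u$ does not vanish in $B(z,d)$. If $d=1/8$, then $M(z,d)\le C$ by \eqref{norm}. If $d<1/8$, then $u$ has a zero $x_0\in\p B(z,d)$, and $M(z,d)\le2^{n/2}M(x_0,2d)\le C$ by Lemma \ref{zero}. In both cases \eqref{bmo2} gives $M(z,s)\le C$ for $s\le d$.
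\end{proof}

\noindent{\bf Remark 5.1.} An additive error $h(r)r^n$ can be allowed on the right-hand side of \eqref{am}, provided we add $1$ inside the parentheses in \eqref{est}. Indeed, \eqref{am} was used only for the bound on $X$ in Section \ref{s2} and for \eqref{EL}. In both places the extra term is dominated by one that is already there.

\section{The condition on the gauge cannot be weakened}\label{s6}

In this section $A=I$ and $\Omega=B_1$. Our examples have the form $x_ng(|x|)$, which is classical for linear equations with non-Dini coefficients; see for instance \cite{JMV}.

\begin{theorem}\label{sharp}
Let $1<p<\infty$. Let $h$ be a gauge such that $h(r)/r^2$ is nonincreasing and $\int_0^1\sqrt{h(r)}\,dr/r=\infty$. Then there is a bounded continuous almost minimizer $u$ for $J$ in $B_1$, with $q_+=q_-=1$ and gauge $h$, such that
\[
u(0)=0\qquad\text{and}\qquad\lim_{t\to0}\frac{u(te_n)}t=+\infty.
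\]
Moreover, $u+2\|u\|_\infty$ is an almost minimizer for $J^+$, with $q_+=1$ and the same gauge.
\end{theorem}

\begin{proof}
Replacing $h$ with $\min(h,1)$ preserves the hypotheses, so we assume that $h\le1$. Let $\delta\le\min(1/2,1/p)$ be small and let $N$ be large. The constants below depend on neither. Set
\[
\epsilon(r)=\delta\int_{r/2}^r\sqrt{h(s)}\,\frac{ds}s,\qquad
g(r)=N\exp\int_r^1\epsilon(s)\,\frac{ds}s,\qquad u(x)=x_ng(|x|).
\]
Then $\epsilon$ is nondecreasing, and both $\epsilon(r)$ and $r\epsilon'(r)$ are at most $\delta\sqrt{h(r)}$. Also $g(r)\to\infty$ as $r\to0$, because $\epsilon(r)\ge c\delta\sqrt{h(r/2)}$, and
\begin{equation}\label{g}
1\le g(s)/g(t)\le(t/s)^{\epsilon(t)}\quad\text{for }0<s\le t\le1.
\end{equation}
We have
\[
\nabla u(x)=g(|x|)\Big(e_n-\epsilon(|x|)\frac{x_nx}{|x|^2}\Big),
\]
so $g/2\le|\nabla u|\le2g$. Thus $u$ is bounded, continuous, and in $W^{1,p}(B_1)$. It remains to check almost minimality.

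Let $B=B(z,r)$ be a ball with $\overline B\subset B_1$, and set $U=V(\nabla u)$. We claim that
\begin{equation}\label{claim}
\osc(U,B)^2\le C\delta^2h(r)\fint_B|U|^2.
\end{equation}
If $|z|\ge2r$, then $|x|\ge r$ and $g(|x|)\simeq g(|z|)$ on $B$. So on $B$,
\[
|\nabla U(x)|\le C\delta\,g(|x|)^{p/2}\frac{\sqrt{h(|x|)}}{|x|}\le C\delta\,g(|z|)^{p/2}\frac{\sqrt{h(r)}}r,
\]
which gives \eqref{claim}. If $|z|<2r$, set $t=\min(3r,1)$, so that $B\subset B_t$. By \eqref{g}, and since $p\,\epsilon(t)\le1$,
\[
|U(x)-g(t)^{p/2}e_n|\le C\epsilon(t)\,g(t)^{p/2}\Big(1+\log\frac t{|x|}\Big)\Big(\frac t{|x|}\Big)^{1/2}
\quad\text{on }B_t.
\]
We square and integrate. Since $\epsilon(t)\le3\delta\sqrt{h(r)}$ and $|U|\ge c\,g(t)^{p/2}$ on $B$, we get \eqref{claim} again.

We also need the following form of Young's inequality: for each $\mu>0$,
\begin{equation}\label{young}
|a(\xi_1)-a(\xi_0)|\,|\xi_2-\xi_1|\le\mu|V(\xi_2)-V(\xi_1)|^2+C_\mu|V(\xi_1)-V(\xi_0)|^2.
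\end{equation}
To see this, set $G(t)=(|\xi_1|+t)^{p-2}t$, and recall that $|a(\xi_1)-a(\xi_0)|\le CG(|\xi_1-\xi_0|)$. The function $G$ is increasing, and $G(\tau t)\le\tau^{\min(1,p-1)}G(t)$ for $0<\tau\le1$. Separating the cases $s\le\tau t$ and $s>\tau t$, we get $G(s)t\le\tau^{\min(1,p-1)}tG(t)+\tau^{-1}sG(s)$. Now \eqref{young} follows from \eqref{V1}.

Let $v\in u+W_0^{1,p}(B)$, and define $\xi_0$ by $V(\xi_0)=\fint_BU$. Since $\nabla v-\nabla u$ has integral zero, \eqref{V2}, \eqref{young} and \eqref{claim} give
\begin{align*}
\int_B\big(|\nabla v|^p-|\nabla u|^p\big)
&\ge p\int_B\la a(\nabla u)-a(\xi_0),\nabla v-\nabla u\ra+2c\int_B|V(\nabla v)-U|^2\\
&\ge c\int_B|V(\nabla v)-U|^2-C\delta^2h(r)\int_B|\nabla u|^p.
\end{align*}
Almost everywhere on $\{v=0\}$ we have $\nabla v=0$, and so $c|V(\nabla v)-U|^2\ge c(N/2)^p\ge1$ there if $N$ is large. The first term on the last line is then at least $|B\cap\{v=0\}|$, which is exactly what $v$ saves in the volume terms. For small $\delta$ we conclude that
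\[
J_{z,r}(v)\ge\big(1-\tfrac12h(r)\big)J_{z,r}(u).
\]
This implies \eqref{am}, because $h\le1$.

For $J^+$ and the positive function $u+2\|u\|_\infty$, we first replace the competitor $v$ with $v^+$, which has the same trace and no larger energy. The same computation then applies.
\end{proof}

\bigskip
Theorems \ref{lip} and \ref{sharp} determine which concave gauges force Lipschitz continuity. Two natural questions are not answered here. One is whether the $p$-Laplacian has a monotonicity formula that remains valid far from two-plane functions. The other is how regular the free boundary is under \eqref{dini} when $q_\pm$ are continuous and positive.

\end{document}
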